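\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On function spaces of infinite powers]{On homeomorphisms and linear homeomorphisms of function spaces of infinite powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central problem of $C_p$-theory is to describe, in terms of the underlying spaces, when two function spaces are homeomorphic, uniformly homeomorphic or linearly homeomorphic. We solve it for large powers of arbitrary Tychonoff spaces. If $X$ and $Y$ have weight at most $\lambda$ and $\kappa\geq\lambda^{++}$, then $C_p(X^\kappa)$ and $C_p(Y^\kappa)$ are homeomorphic if and only if they are linearly homeomorphic, and this happens if and only if each of $X$, $Y$ is a retract of the $\lambda$-th power of the other. When $X$ is connected and locally connected, $\kappa>\lambda$ suffices. In particular, a Tychonoff cube and a torus of uncountable weight never have homeomorphic function spaces. We obtain corresponding descriptions of retractions, embeddings and maps with dense range, and we classify the function spaces of countable powers of metrizable spaces.
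\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$, $Y$, $P$ and $Q$ stand for nonempty Tychonoff spaces, and $C_p(X)$ is the set of continuous maps from $X$ to $\RR$ with the topology inherited from $\RR^X$. We say that $Y$ is a \textit{retract} of $X$ if there are continuous maps $i:Y\to X$ and $r:X\to Y$ such that $r\circ i$ is the identity. If both spaces are linear and both maps can be taken linear, the first space is \textit{complemented} in the second.

Function spaces can be compared as topological spaces, as uniform spaces and as linear topological spaces. These three relations are different. Gul'ko \cite{G1} separated the last two. Gul'ko and Khmyleva \cite{GK} showed that $C_p(\RR)$ is homeomorphic to $C_p([0,1])$, whereas uniform homeomorphisms preserve compactness and pseudocompactness (Uspenski\u{\i} \cite{U}) and also $\kappa$-pseudocompactness (Krupski \cite{Kr2}). Theorems on invariants of this kind are partial answers to a general problem promoted by Arhangel'skii \cite{Ar1,Ar2}: find inner conditions on two spaces which are necessary and sufficient for their function spaces to be equivalent in each of the three senses. For homeomorphisms the answer is known in a few classes, such as countable metrizable spaces \cite{C,DGM} and compact intervals of ordinals \cite{GGK}.

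We answer all three questions for large powers, with no restriction on the spaces being raised to the power. The three answers coincide.

\begin{thrm}\label{main}
Let $\lambda$ be an infinite cardinal and let $X$, $Y$ be spaces of weight at most $\lambda$, each with at least two points. Suppose that $\kappa\geq\lambda^{++}$, or that $\kappa=\lambda^+$ and $X$ is connected and locally connected. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $C_p(X^\kappa)$ and $C_p(Y^\kappa)$ are homeomorphic;
\item $C_p(X^\kappa)$ and $C_p(Y^\kappa)$ are uniformly homeomorphic;
\item $C_p(X^\kappa)$ and $C_p(Y^\kappa)$ are linearly homeomorphic;
\item $Y$ is a retract of $X^\lambda$ and $X$ is a retract of $Y^\lambda$.
\end{enumerate}
\end{thrm}

Thus the topology of $C_p(X^\kappa)$ determines, among such powers, every property of $X^\kappa$ that is inherited by retracts. Examples are compactness, countable compactness and $\tau$-pseudocompactness for any $\tau$. Other examples are connectedness, contractibility and the fixed point property, which in general are not preserved even by linear homeomorphisms of function spaces.

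\begin{cor}\label{cube}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[(a)]
\item If $X$ is a metrizable compact space with at least two points, then $C_p(X^\kappa)$ is homeomorphic to $C_p([0,1]^\kappa)$ if and only if $X$ is an absolute retract.
\item The spaces $C_p([0,1]^\kappa)$ and $C_p((S^n)^\kappa)$, where $S^n$ is the $n$-sphere and $n=0,1,2,\ldots$, are pairwise non-homeomorphic.
\end{enumerate}
\end{cor}

The corresponding Banach spaces of continuous functions are all isomorphic \cite{Pe}. The separation of $S^0$ from the other spaces in (b) would also follow from the invariance of dimension announced in \cite{dim}, which we do not use. Dimension cannot separate the remaining powers, since all of them contain $[0,1]^\kappa$ and embed in it.

Theorem \ref{main} comes from a one-sided statement. It applies in particular to the continuous extenders studied by Arhangel'skii and Choban \cite{AC}, because an extender from $A\subseteq Z$ makes $C_p(A)$ a retract of $C_p(Z)$.

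\begin{thrm}\label{retracts}
Under the assumptions of Theorem \ref{main} the following are equivalent:
\begin{enumerate}[(i)]
\item $C_p(Y^\kappa)$ is a retract of $C_p(X^\kappa)$;
\item $C_p(Y^\kappa)$ is complemented in $C_p(X^\kappa)$;
\item $Y$ is a retract of $X^\lambda$.
\end{enumerate}
\end{thrm}

The other basic relations between function spaces can be linearized too. In each case a nonlinear map exists only when a composition operator of the same kind exists.

\begin{thrm}\label{duality}
Let $X$ and $Y$ have weight at most $\lambda$, where $\lambda$ is infinite, and let $\kappa>2^\lambda$.
\begin{enumerate}[(a)]
\item $C_p(Y^\kappa)$ embeds topologically in $C_p(X^\kappa)$ if and only if $Y$ is a continuous image of $X^\lambda$.
\item There is a continuous map $C_p(X^\kappa)\to C_p(Y^\kappa)$ with dense range if and only if there is a continuous injection $Y\to X^\lambda$.
\end{enumerate}
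In both cases the map between the function spaces can be taken linear. If $Y$ is compact, the map in (b) can also be taken surjective.
\end{thrm}

For countable powers of metrizable spaces the three relations again coincide, but retractions give way to closed embeddings. No separability or completeness is assumed.

\begin{thrm}\label{countable}
For metrizable spaces $X$, $Y$ with at least two points the following are equivalent:
\begin{enumerate}[(i)]
\item $C_p(X^\omega)$ and $C_p(Y^\omega)$ are homeomorphic;
\item $C_p(X^\omega)$ and $C_p(Y^\omega)$ are linearly homeomorphic;
\item each of $X^\omega$, $Y^\omega$ embeds as a closed subspace in the other.
\end{enumerate}
\end{thrm}

For instance, $C_p([0,1]^\omega)$ and $C_p((S^1)^\omega)$ are linearly homeomorphic. So Theorem \ref{main} fails for $\kappa=\lambda=\omega$, and for Peano continua the two theorems together cover all infinite exponents.

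The constructions of linear maps in these theorems are classical. They use Dugundji's theorem and Pe\l czy\'nski's decomposition method, as in the linear classification results of Valov \cite{V}. The new part is the passage from a nonlinear map of function spaces to maps of the underlying spaces. We start from the multivalued supports of Okunev \cite{O1,O2}, Marciszewski \cite{M} and Krupski \cite{Kr1}, which are topological counterparts of Gul'ko's supports \cite{G2}. By comparing supports at two different functions we make them single-valued and continuous after finitely many coordinates have been fixed (Proposition \ref{supports}). For linear maps, continuous supports on an open set go back to Pavlovski\u{\i} \cite{Pa}. We then use the abundance of coordinates to make the fixed ones harmless. This last step is in the spirit of Shchepin's work on uncountable powers \cite{Sh}.

Besides the pressing down lemma and the $\Delta$-system lemma for finite sets, we need the following standard facts (see \cite{E}, \cite{Ku} and \cite{vM}, respectively).

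\begin{thrm}\label{tools}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}[(a)]
\item A continuous map from a product of spaces of weight at most $\lambda$ to a space of weight at most $\lambda$ depends on at most $\lambda$ coordinates.
\item Every indexed family of $(2^\lambda)^+$ sets of size at most $\lambda$ has a subfamily of the same size in which any two members have the same intersection.
\item (Dugundji) If $A$ is a nonempty closed subspace of a metrizable space $Z$, then $C_p(A)$ is complemented in $C_p(Z)$.
\end{enumerate}
\end{thrm}

\section{Results}

By an \textit{infinite product} we mean a product of infinitely many nonempty spaces. A \textit{face} of such a product is a set $\{y:y|E=v\}$, where $E$ is a finite set of indices, called the \textit{fixed} coordinates. A face is closed and is itself an infinite product. Faces of faces are faces, and every nonempty open set contains a face.

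\begin{lemma}\label{baire}
If an infinite product is covered by countably many closed sets, then one of these sets contains a face.
\end{lemma}
\begin{proof}
Otherwise we can choose a decreasing sequence of faces, the $n$-th of which misses the $n$-th closed set. These faces have a common point, which is not covered.
\end{proof}

An \textit{usco} from $S$ to $Z$ is an upper semicontinuous map $R$ assigning to each $y\in S$ a nonempty compact set $R(y)\subseteq Z$. Equivalently, the values are nonempty, and whenever $y_a\to y$ and $x_a\in R(y_a)$, a subnet of $(x_a)$ converges to a point of $R(y)$. A single-valued usco is a continuous map.

\begin{lemma}\label{shrink}
Let $R$ be an usco from an infinite product $W$ to $Z$, and let $\mathcal U$ be a family of open subsets of $W\times Z$ covering the graph of $R$. There is an usco $R'$ on a face of $W$ such that $R'(y)\subseteq R(y)$ for all $y$ in this face, and the graph of $R'$ lies in one member of $\mathcal U$.
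\end{lemma}
\begin{proof}
Fix $y_0\in W$. The compact set $\{y_0\}\times R(y_0)$ is covered by the interiors of finitely many closed sets $B_1,\ldots,B_n$, each contained in a member of $\mathcal U$. These interiors cover $\{y\}\times R(y)$ for all $y$ near $y_0$, and so for all $y$ in some face. Put $R_l(y)=\{x\in R(y):(y,x)\in B_l\}$. The sets $\{y:R_l(y)\neq\emptyset\}$ are closed and cover that face. By Lemma \ref{baire} one of them contains a face, and there we take $R'=R_l$.
\end{proof}

We refer to the passage from $R$ to $R'$ as \textit{shrinking} $R$.

Let $\varphi:C_p(P)\to C_p(Q)$ be any continuous map. Fix $f_0\in C_p(P)$ and $\delta,\eps>0$. We say that a tuple $x\in P^k$, where $k\geq0$, \textit{$(f_0,\delta,\eps)$-controls} a point $y\in Q$ if for every $f\in C_p(P)$
$$|f(x_i)-f_0(x_i)|<\delta\text{ for all }i\leq k\quad\Longrightarrow\quad|\varphi(f)(y)-\varphi(f_0)(y)|\leq\eps .$$
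Let $Q_k=Q_k(f_0,\delta,\eps)$ be the set of points controlled by a tuple of length at most $k$, and let $Q_{-1}=\emptyset$. Continuity of $\varphi$ at $f_0$ gives
\begin{equation}\label{cover}
Q=\bigcup_{k,n}Q_k(f_0,1/n,\eps).
\end{equation}
For $y\in Q_k\setminus Q_{k-1}$ let $R(y)$ be the set of all $x\in P^k$ controlling $y$. The entries of such a tuple are pairwise distinct. The next lemma is essentially due to Okunev \cite{O2}.

\begin{lemma}\label{closed}
The set $Q_k$ is closed, and $R$ is an usco from $Q_k\setminus Q_{k-1}$ to $P^k$.
\end{lemma}
\begin{proof}
Suppose that $y_a\to y$, that $x^a\in P^l$ controls $y_a$, and that $x^a\to x$ in $(\beta P)^l$. We show that the entries of $x$ which belong to $P$ control $y$. Both assertions follow from this, by compactness of $(\beta P)^l$.

Let $|f-f_0|<\delta$ at these entries, and let $F\subseteq P$ be a finite set containing them. Take a continuous $u:\beta P\to[0,1]$ which equals $1$ on $F$ and vanishes near the other entries of $x$. Put $f_F=f_0+u\cdot(f-f_0)$. Eventually $|f_F-f_0|<\delta$ at all entries of $x^a$, and hence $|\varphi(f_F)(y_a)-\varphi(f_0)(y_a)|\leq\eps$. The same inequality holds at the limit $y$. Since $f_F=f$ on $F$, the functions $f_F$ converge to $f$ as $F$ grows. Thus $|\varphi(f)(y)-\varphi(f_0)(y)|\leq\eps$.
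\end{proof}

A \textit{witness} for a pair $(y,x)\in Q\times P^k$ consists of functions $f_1,\ldots,f_k\in C_p(P)$ and a number $\eta>0$ such that for every $j\leq k$
\begin{equation}\label{witness}
|f_j(x_i)-f_0(x_i)|<\delta\ \text{ for } i\neq j,\qquad |\varphi(f_j)(y)-\varphi(f_0)(y)|>\eps+\eta .
\end{equation}
The pairs having a given witness form an open set. If $y\in Q_k\setminus Q_{k-1}$ and $x\in R(y)$, then $(y,x)$ has a witness, because no entry of $x$ can be omitted.

\begin{lemma}\label{conflict}
Let $y\in Q_k\setminus Q_{k-1}$.
\begin{enumerate}[(a)]
\item Suppose that $x\in R(y)$, that $f_1,\ldots,f_k,\eta$ is a witness for $(y,x)$, and that a tuple $z$ $(f_j,\delta',\eta)$-controls $y$ for some $\delta'>0$. Then $x_j$ is an entry of $z$.
\item The set $R(y)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, there is $f\in C_p(P)$ which agrees with $f_0$ at $x_j$, and with $f_j$ at the other entries of $x$ and at the entries of $z$. Then
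$$|\varphi(f)(y)-\varphi(f_0)(y)|\leq\eps\quad\text{and}\quad|\varphi(f)(y)-\varphi(f_j)(y)|\leq\eta,$$
contrary to \eqref{witness}.

For each $f_j$ a tuple $z$ as in (a) exists. Hence a given witness serves only finitely many $x\in R(y)$. Now (b) follows from compactness of $R(y)$.
\end{proof}

Part (b) is known, with a different proof \cite{M,Kr1}. Part (a) lets us remove the multivaluedness altogether.

\begin{prop}\label{supports}
Let $Q$ be an infinite product, let $\varphi:C_p(P)\to C_p(Q)$ be continuous, and let $f_0\in C_p(P)$ and $\eps>0$. There are a face $W$ of $Q$, a number $\delta$ of the form $1/n$, an integer $k\geq0$ and a continuous map $\gamma:W\to P^k$ such that for every $y\in W$ the tuple $\gamma(y)$ $(f_0,\delta,\eps)$-controls $y$ and no shorter tuple does.
\end{prop}
\begin{proof}
We first observe that, for any $f_0$ and $\eps$,
\begin{equation}\label{stratum}
\text{every face contains a face lying in some } Q_k(f_0,1/n,\eps)\setminus Q_{k-1}(f_0,1/n,\eps).
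\end{equation}
Indeed, by \eqref{cover} and Lemmas \ref{baire} and \ref{closed}, some $Q_k(f_0,1/n,\eps)$ contains a subface of the given face. Keep $n$ and take the least such $k$. The subface is not contained in the closed set $Q_{k-1}(f_0,1/n,\eps)$, so a smaller face misses this set.

Apply \eqref{stratum} and consider the usco $R$ on the resulting face. By shrinking $R$ we may assume that all pairs in its graph have a common witness $f_1,\ldots,f_k,\eta$. Fix $j\leq k$. We shall shrink $R$ further so that, for each $y$, all tuples in $R(y)$ have the same $j$-th entry.

Apply \eqref{stratum} and Lemma \ref{closed} with $f_j$ and $\eta$ in place of $f_0$ and $\eps$. On a smaller face we get an usco $R_j$, with values in some $P^m$, such that every $z\in R_j(y)$ has distinct entries and $(f_j,\delta',\eta)$-controls $y$. Shrinking $R_j$, we may assume that its values lie in $O_1\times\cdots\times O_m$, where the sets $O_l\subseteq P$ are open and pairwise disjoint. By Lemma \ref{conflict}(a), for all $x\in R(y)$ and $z\in R_j(y)$ the point $x_j$ is an entry of $z$. In particular $x_j\in O_1\cup\cdots\cup O_m$. Shrinking $R$, we may assume that $x_j\in O_l$ with $l$ independent of $x$ and $y$. Then $x_j=z_l$ for all $x\in R(y)$ and all $z\in R_j(y)$. So $x_j$ depends only on $y$.

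After doing this for $j=1,\ldots,k$, the usco $R$ is single-valued. It is the required map $\gamma$.
\end{proof}

Given a continuous map $\psi:C_p(Q)\to C_p(P)$ with $\psi(0)=0$ and an integer $k\geq1$, we put
\begin{equation}\label{Psi}
\Psi(g)(x_1,\ldots,x_k)=\max_{l\leq k}|\psi(g)(x_l)|.
\end{equation}
Then $\Psi:C_p(Q)\to C_p(P^k)$ is continuous and $\Psi(0)=0$. The notion of control applies to $\Psi$, with tuples in $Q$ controlling points of $P^k$.

\begin{lemma}\label{setup}
Let $Q$ be an infinite product such that $C_p(Q)$ is a retract of $C_p(P)$. There are $\psi$ and $k$ as above, $\delta>0$, a face $W$ of $Q$ and a continuous map $\gamma:W\to P^k$ such that
\begin{equation}\label{key}
\Psi(g)(\gamma(y))\geq\delta\quad\text{whenever } y\in W,\ g\in C_p(Q)\text{ and } g(y)=1.
\end{equation}
\end{lemma}
\begin{proof}
Take continuous maps $\psi:C_p(Q)\to C_p(P)$ and $\varphi:C_p(P)\to C_p(Q)$ such that $\varphi\circ\psi$ is the identity. After a translation of $C_p(P)$ we have $\psi(0)=0$ and $\varphi(0)=0$. Apply Proposition \ref{supports} to $\varphi$ with $f_0=0$ and $\eps=1/2$. Since $\varphi$ is onto, $k\geq1$. If $\Psi(g)(\gamma(y))<\delta$, then $|g(y)|=|\varphi(\psi(g))(y)|\leq1/2$.
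\end{proof}

\begin{prop}\label{embedding}
If $Q$ is an infinite product and $C_p(Q)$ is a retract of $C_p(P)$, then some face of $Q$ embeds as a closed subspace in a finite power of $P$.
\end{prop}
\begin{proof}
We use the notation of Lemma \ref{setup}. Let $H_m(\eta)$ be the closed set of points of $P^k$ that are $(0,\eta,\delta/2)$-controlled, with respect to $\Psi$, by a tuple of length at most $m$. Arguing as for \eqref{stratum} with the closed sets $\gamma^{-1}(H_m(1/n))$, we find $m$, $\eta$ and a face $V\subseteq W$ with $\gamma(V)\subseteq H_m\setminus H_{m-1}$, where $H_l=H_l(\eta)$. By regularity we can decrease $V$ so that the closure of $\gamma(V)$ lies in $H_m\setminus H_{m-1}$ as well. Let $R$ be the usco of controlling $m$-tuples on this set.

Every $y\in V$ is an entry of every $u\in R(\gamma(y))$. Otherwise a function $g$ with $g(y)=1$ that vanishes at the entries of $u$ would satisfy $\Psi(g)(\gamma(y))\leq\delta/2$, contrary to \eqref{key}.

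Fix $y_0\in V$. Each of the finitely many tuples in $R(\gamma(y_0))$ lies in a box whose sides are open and pairwise disjoint. Let $B$ be the intersection of those sides that contain $y_0$; there is one such side in each box. A tuple lying in any of the boxes has at most one entry in $B$. By upper semicontinuity we can decrease $V$ so that $V\subseteq B$ and the boxes cover $R(\gamma(y))$ for all $y\in V$. If $y,y'\in V$ and $\gamma(y)=\gamma(y')$, then $y$ and $y'$ are entries of one such tuple, so $y=y'$.

Finally, suppose that $y_a\in V$ and $\gamma(y_a)$ converges in $P^k$. The limit lies in the domain of $R$. Choose $u_a\in R(\gamma(y_a))$. The net $(u_a)$ has a convergent subnet and $y_a$ is an entry of $u_a$, so $(y_a)$ has a cluster point, which lies in the closed set $V$. Hence $\gamma|V$ is a closed embedding.
\end{proof}

The linear homeomorphisms that we need are supplied by the decomposition method. In the next proof $\cong$ denotes linear homeomorphism.

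\begin{lemma}\label{decomposition}
Let $X$ and $Y$ have at least two points and let $\kappa$ be infinite. If each of $C_p(X^\kappa)$, $C_p(Y^\kappa)$ is complemented in the other, then they are linearly homeomorphic.
\end{lemma}
\begin{proof}
Put $P=X^\kappa$ and $L=C_p(P)$. We first show that $L\cong L\times L$. Let $S=\{0\}\cup\{2^{-n}:n\geq1\}$, and let $G\subseteq C_p(S\times P)$ consist of the functions vanishing on $\{0\}\times P$. Splitting off one term of $S$ gives $G\cong G\times L$. Splitting $S$ into even and odd terms gives $G\cong G\times G$.

Take $a,a'\in X$ and a continuous $u:X\to[0,1]$ with $u(a)=0$ and $u(a')=1$. Define $h:X^\omega\to[0,1]$ by $h(z)=\sum_{n\geq1}2^{-n}u(z_n)$. Let $z^\infty$ be constantly $a$, and let $z^n$ be obtained from it by putting $a'$ at coordinate $n$. Extend each $F\in G$ to a continuous function $\widehat F$ on $[0,1]\times P$, linearly between consecutive points of $S$ and constantly on $[1/2,1]$. The operator sending $F$ to the function $(z,p)\mapsto\widehat F(h(z),p)$ maps $G$ continuously into $C_p(X^\omega\times P)\cong L$. It has a continuous linear left inverse, sending $f$ to the function $(2^{-n},p)\mapsto f(z^n,p)-f(z^\infty,p)$. Hence $L\cong G\times A$ for some $A$, and
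$$L\cong G\times G\times A\cong G\times L\cong G.$$
So $L\cong L\times L$. Likewise $M=C_p(Y^\kappa)$ satisfies $M\cong M\times M$.

By assumption $L\cong M\times B$ for some $B$, so $L\cong M\times M\times B\cong M\times L$. By symmetry $M\cong L\times M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
Every face of $Y^\omega$ is homeomorphic to $Y^\omega$, and every finite power of $X^\omega$ is homeomorphic to $X^\omega$. So (i) implies (iii) by Proposition \ref{embedding} and symmetry. By Theorem \ref{tools}(c) and Lemma \ref{decomposition}, (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

We turn to large powers. Let $X$ and $Y$ have weight at most $\lambda$, and put
$$T=Y^\omega,\qquad Q=T^\kappa,\qquad P=X^\kappa .$$
Thus $Q$ is homeomorphic to $Y^\kappa$. For $b<\kappa$ let $\pi_b:Q\to T$ be the projection. Since $T$ has weight at most $\lambda$, there is a family $\mathcal G\subseteq C_p(T)$ of size at most $\lambda$ with the following property: if $F\subseteq T$ is finite and $t\in T\setminus F$, then some $g\in\mathcal G$ equals $1$ at $t$ and $0$ on $F$.

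Given $\psi:C_p(Q)\to C_p(P)$, Theorem \ref{tools}(a) provides sets $S_b\subseteq\kappa$ of size at most $\lambda$ such that all the functions $\psi(g\circ\pi_b)$, $g\in\mathcal G$, depend only on the coordinates in $S_b$. We identify $P^k$ with $N^\kappa$, where $N=X^k$. The functions $\Psi(g\circ\pi_b)$ on $N^\kappa$ then depend only on $S_b$ too.

\begin{proof}[Proof of Theorem \ref{retracts}]
If (iii) holds, then $Y^\kappa$ is a retract of $(X^\lambda)^\kappa$, which is homeomorphic to $X^\kappa$. The two composition operators give (ii). Clearly (ii) implies (i).

Assume (i), and let $\psi$, $k$, $\delta$, $W$, $\gamma$ be given by Lemma \ref{setup}. In this proof, control always refers to $\Psi$, the function $0$ and $\eps=\delta/2$; only the middle parameter $\eta$ varies. Fix $y^0\in W$ and put $x^0=\gamma(y^0)$. For a coordinate $b$ which is not fixed in $W$, and for $t\in T$, let $\gamma_b(t)$ be the value of $\gamma$ at the point obtained from $y^0$ by putting $t$ at coordinate $b$. By Theorem \ref{tools}(a), each coordinate function of $\gamma:W\to N^\kappa$ depends on at most $\lambda$ coordinates. As $\lambda<\kappa$, it follows that
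\begin{equation}\label{free}
\text{if } C\subseteq\kappa \text{ and } |C|<\kappa, \text{ there is } b \text{ with } \gamma_b(t)|C=x^0|C \text{ for all } t\in T.
\end{equation}

\begin{claim}\label{claim1}
Suppose that there are a coordinate $b$, a subspace $Z\subseteq N^\kappa$ homeomorphic to a power of $N$, and continuous maps $i:T\to Z$ and $\sigma:Z\to Q^m$ such that
\begin{itemize}
\item $i(t)$ agrees with $\gamma_b(t)$ on $S_b$ for every $t\in T$, and
\item $\sigma(x)$ controls $x$ for every $x\in Z$.
\end{itemize}
Then $Y$ is a retract of $X^\lambda$.
\end{claim}
\begin{proof}
Put $r_j=\pi_b\circ\sigma_j:Z\to T$ for $j\leq m$. We check that for every $t\in T$ there is $j$ with $r_j(i(t))=t$. If not, take $g\in\mathcal G$ with $g(t)=1$ that vanishes at all the points $r_j(i(t))$. Then $g\circ\pi_b$ vanishes at the entries of $\sigma(i(t))$, so
$$\Psi(g\circ\pi_b)(\gamma_b(t))=\Psi(g\circ\pi_b)(i(t))\leq\delta/2 .$$
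This contradicts \eqref{key}.

Thus the closed sets $\{t:r_j(i(t))=t\}$ cover $T=Y^\omega$. By Lemma \ref{baire} one of them contains a face of $Y^\omega$. Using a coordinate which is not fixed in this face, we see that $Y$ is a retract of $Z$. The retraction depends on at most $\lambda$ coordinates of $Z$. Hence $Y$ is a retract of $N^\lambda$, which is homeomorphic to $X^\lambda$.
\end{proof}

\begin{claim}\label{claim2}
The assumption of Claim \ref{claim1} holds if $\kappa\geq\lambda^{++}$.
\end{claim}
\begin{proof}
We choose pairwise disjoint finite sets $E_\nu\subseteq\kappa$, for $\nu<\lambda^+$, by recursion. Let $C_\nu=\bigcup_{\mu<\nu}E_\mu$. Apply Proposition \ref{supports} to $\Psi$ followed by the restriction to the infinite product $\{x\in N^\kappa:x|C_\nu=x^0|C_\nu\}$. We get a face
$$W_\nu=\{x\in N^\kappa:x|C_\nu=x^0|C_\nu,\ x|E_\nu=v_\nu\},$$
where $E_\nu\cap C_\nu=\emptyset$, and a continuous map $\sigma^\nu$ assigning to each $x\in W_\nu$ a tuple that controls it.

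The set $C=\bigcup_\nu E_\nu$ has size at most $\lambda^+<\kappa$. Choose $b$ by \eqref{free}. Since $|S_b|\leq\lambda$, there is $\nu$ with $E_\nu\cap S_b=\emptyset$. Put $Z=W_\nu$ and $\sigma=\sigma^\nu$, and let $i(t)$ be $\gamma_b(t)$ with its coordinates in $E_\nu$ replaced by $v_\nu$.
\end{proof}

When $\kappa=\lambda^+$, the set $S_b$ may meet all the faces constructed before $b$ is chosen. We then obtain $\sigma$ as a limit.

\begin{claim}\label{claim3}
The assumption of Claim \ref{claim1} holds if $\kappa=\lambda^+$ and $X$ is connected and locally connected.
\end{claim}
\begin{proof}
For each $\alpha<\kappa$ apply Proposition \ref{supports} as above, now to the product $\{x:x|\alpha=x^0|\alpha\}$. We get a face
$$W_\alpha=\{x\in N^\kappa:x|\alpha=x^0|\alpha,\ x|E_\alpha=v_\alpha\}$$
with $E_\alpha\subseteq\kappa\setminus\alpha$ finite, parameters $\eta_\alpha$ and $m_\alpha$, and a continuous map $\sigma^\alpha:W_\alpha\to Q^{m_\alpha}$ giving shortest controlling tuples. Let $w^\alpha\in W_\alpha$ be the point which agrees with $x^0$ outside $E_\alpha$.

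Define the closed sets $H_m(\eta)\subseteq N^\kappa$ as in the proof of Proposition \ref{embedding}. Since $w^\alpha\notin H_{m_\alpha-1}(\eta_\alpha)$, there is a finite set $D_\alpha\subseteq\kappa$ such that no point agreeing with $w^\alpha$ on $D_\alpha$ belongs to $H_{m_\alpha-1}(\eta_\alpha)$. By the pressing down lemma there are an unbounded set $\Lambda\subseteq\kappa$, an ordinal $\theta<\kappa$ and a pair $(m,\eta)$ such that
$$D_\alpha\cap\alpha\subseteq\theta\quad\text{and}\quad(m_\alpha,\eta_\alpha)=(m,\eta)\qquad\text{for all }\alpha\in\Lambda.$$
Put $H=H_m(\eta)\setminus H_{m-1}(\eta)$, and let $R$ be the usco of controlling $m$-tuples on $H$. Its values are finite by Lemma \ref{conflict}(b).

Choose $\theta\leq\alpha_1<\alpha_2<\cdots$ in $\Lambda$ with $E_{\alpha_n}\subseteq\alpha_{n+1}$, and let $\alpha^\ast=\sup_n\alpha_n<\kappa$. Choose $b$ by \eqref{free} with $C=\alpha^\ast$. Then choose $\alpha\in\Lambda$ with $\alpha>\alpha^\ast$ and $S_b\subseteq\alpha$. Put
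$$Z=\{x\in N^\kappa: x\text{ agrees with }w^\alpha\text{ outside }[\alpha^\ast,\alpha)\}.$$
This is a power of $N$, so it is locally connected. Let $i(t)\in Z$ be the point agreeing with $\gamma_b(t)$ on $[\alpha^\ast,\alpha)$. Below $\alpha^\ast$ both $i(t)$ and $\gamma_b(t)$ agree with $x^0$. Hence they agree with each other on $S_b$.

For $x\in Z$ let $e_n(x)$ be $x$ with its coordinates in $E_{\alpha_n}$ replaced by $v_{\alpha_n}$. Then $e_n(x)\in W_{\alpha_n}\subseteq H$. The sets $E_{\alpha_n}$ are pairwise disjoint, so $e_n(x)\to x$, and therefore $x\in H_m(\eta)$. Also $x$ agrees with $w^\alpha$ on $D_\alpha$, because $D_\alpha$ misses $[\theta,\alpha)$. Thus $Z\subseteq H$. The maps $s_n=\sigma^{\alpha_n}\circ e_n:Z\to Q^m$ are continuous, and $s_n(x)\in R(e_n(x))$.

Fix $x\in Z$ and pairwise disjoint open neighborhoods $O_u$ of the points $u\in R(x)$. There is a basic neighborhood $U$ of $x$ in $N^\kappa$ such that $R(x')\subseteq\bigcup_uO_u$ for all $x'\in U\cap H$. Take a connected neighborhood $V\subseteq U$ of $x$ in $Z$. For large $n$ the set $E_{\alpha_n}$ misses the coordinates restricted by $U$, and so $e_n(V)\subseteq U\cap H$. Since $s_n(V)$ is connected, it follows that
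\begin{equation}\label{connected}
\text{for every large } n \text{ the set } s_n(V) \text{ lies in a single } O_u .
\end{equation}

Fix a free ultrafilter $\mathcal F$ on the positive integers, the same for all $x$. The sets $O_u$ can be arbitrarily small, so \eqref{connected} shows that $\sigma(x)=\lim_{\mathcal F}s_n(x)$ exists and belongs to $R(x)$. It also shows that $s_n(V)\subseteq O_{\sigma(x)}$ for $\mathcal F$-almost all $n$. Hence $\sigma(V)$ lies in the closure of $O_{\sigma(x)}$. By regularity, $\sigma$ is continuous at $x$.
\end{proof}

Claims \ref{claim1}, \ref{claim2} and \ref{claim3} together give (iii).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i). By Theorem \ref{retracts}, $Y$ is a retract of $X^\lambda$. If $X$ is connected and locally connected, then so are $X^\lambda$ and its retract $Y$. So in both cases Theorem \ref{retracts} also applies with $X$ and $Y$ interchanged, and (iv) follows.

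If (iv) holds, composition operators show that each of the two function spaces is complemented in the other. Lemma \ref{decomposition} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cube}]
We apply Theorem \ref{main} with $\lambda=\omega$. In every pair of spaces considered, at least one is connected and locally connected.

A metrizable compact space is a retract of $[0,1]^\omega$ exactly when it is an absolute retract. An absolute retract with at least two points contains an arc, and retracts onto it. This proves (a).

The space $[0,1]^\omega$ is contractible, and $(S^m)^\omega$ is $(m-1)$-connected for $m\geq1$. So $S^n$ is a retract neither of $[0,1]^\omega$ nor of $(S^m)^\omega$ with $m>n$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
A continuous surjection $X^\lambda\to Y$ gives a continuous surjection $X^\kappa\to Y^\kappa$, whose composition operator is a linear embedding. A continuous injection $Y\to X^\lambda$ gives a continuous injection $Y^\kappa\to X^\kappa$, whose composition operator has dense range, and is onto if $Y$ is compact. It remains to prove the two converse implications. Note that a space of weight at most $\lambda$ has at most $2^\lambda$ points and carries at most $2^\lambda$ continuous real-valued functions.

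(a) Let $\psi:C_p(Q)\to C_p(P)$ be an embedding, where $Q=T^\kappa$ and $P=X^\kappa$ as before. We may assume that $\psi(0)=0$. By Theorem \ref{tools}(b) there are a set $B\subseteq\kappa$ of size $(2^\lambda)^+$ and a set $S$ such that $S_b\cap S_{b'}=S$ for distinct $b,b'\in B$. Passing to a subset of $B$ of the same size, we may assume that there are a set $J$, bijections $e_b:J\to S_b\setminus S$, and continuous functions $h_g$ on $X^S\times X^J$ which do not depend on $b$, such that
\begin{equation}\label{homogeneous}
\psi(g\circ\pi_b)(x)=h_g(x|S,\,x\circ e_b)\qquad\text{for } b\in B,\ g\in\mathcal G,\ x\in P.
\end{equation}
This is possible because there are at most $2^\lambda$ families $(h_g)_{g\in\mathcal G}$.

Choose $y\in Q$ such that every $t\in T$ equals $\pi_{b(t)}(y)$ for some $b(t)\in B$. Since $\psi^{-1}$ is continuous at $0$, there are $k\geq1$, $\delta>0$ and $x^0\in P^k=N^\kappa$ such that the map $\Psi$ of \eqref{Psi} satisfies $\Psi(g)(x^0)\geq\delta$ for all $g\in C_p(Q)$ with $g(y)=1$.

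Apply Proposition \ref{supports} to $\Psi$ followed by the restriction to $\{x\in N^\kappa:x|S=x^0|S\}$, with $f_0=0$ and $\eps=\delta/2$. We get a face $Z$ of this product and a continuous map $\sigma:Z\to Q^m$ such that $\sigma(x)$ controls $x$. Choose $b\in B$ such that no coordinate in $S_b\setminus S$ is fixed in $Z$.

Given $t\in T$, take $x\in Z$ with $x\circ e_b=x^0\circ e_{b(t)}$. By \eqref{homogeneous}, every $g\in\mathcal G$ with $g(t)=1$ satisfies
$$\Psi(g\circ\pi_b)(x)=\Psi(g\circ\pi_{b(t)})(x^0)\geq\delta .$$
As in Claim \ref{claim1}, it follows that $t=\pi_b(\sigma_j(x))$ for some $j\leq m$. Thus $T=Y^\omega$ is covered by the images of the maps $\pi_b\circ\sigma_j$.

For some $j$, the $j$-th coordinate function of $\pi_b\circ\sigma_j$ maps $Z$ onto $Y$. Otherwise we could choose $t\in Y^\omega$ whose $j$-th coordinate is missed by that function for every $j\leq m$, and $t$ would not be covered. The surjection $Z\to Y$ depends on at most $\lambda$ coordinates, so $Y$ is a continuous image of $X^\lambda$.

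(b) Let $\varphi:C_p(X^\kappa)\to C_p(Y^\kappa)$ be continuous with dense range. It suffices to show that the continuous maps $Y\to X$ separate the points of $Y$. Indeed, $\lambda$ of them then separate points, because $Y^2$ has weight at most $\lambda$. Suppose, to the contrary, that no such map separates two distinct points $t,t'\in Y$.

Fix $b<\kappa$. Let $y^0\in Y^\kappa$ be constantly $t$, and let $y^b$ be obtained from it by putting $t'$ at coordinate $b$. Choose $f_b$ with $\varphi(f_b)(y^0)<-1$ and $\varphi(f_b)(y^b)>1$. These inequalities persist on two faces, through $y^0$ and $y^b$, whose fixed values differ only at $b$. Apply Proposition \ref{supports}, with $f_0=f_b$ and $\eps=1$, to the first face. Then apply it to the second face, with the newly fixed coordinates added. Joining the two resulting maps, we obtain a face $W_b=\{y:y|E_b=v_b\}$ with $b\notin E_b$, and a continuous map $\gamma^b$ from $W_b$ to a finite power of $X^\kappa$, such that the following holds. If $y\in W_b$ and $f=f_b$ at the entries of $\gamma^b(y)$, then
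\begin{equation}\label{signs}
\varphi(f)(y)<0\ \text{ if } y_b=t,\qquad \varphi(f)(y)>0\ \text{ if } y_b=t'.
\end{equation}

Choose $B\subseteq\kappa$ of size $(2^\lambda)^+$ such that the sets $E_b\cup\{b\}$, $b\in B$, form a $\Delta$-system whose root is disjoint from $B$, and all $v_b$ agree on the root. Then $B$ misses every $E_b$ with $b\in B$, and there is $y\in\bigcap_{b\in B}W_b$ with $y_b=t$ for all $b\in B$. Let $K_b$ be the set of entries of $\gamma^b(y)$. By the $\Delta$-system lemma and the inequality $|B|>2^\omega$, there are distinct $b,b'\in B$ such that $f_b$ and $f_{b'}$ agree on $K_b\cap K_{b'}$. Take $f\in C_p(X^\kappa)$ equal to $f_b$ on $K_b$ and to $f_{b'}$ on $K_{b'}$.

Let $y'\in W_b\cap W_{b'}$ be obtained from $y$ by putting $t'$ at coordinate $b'$. No continuous map from $Y$ to a power of $X$ separates $t$ from $t'$. Hence $\gamma^b(y')=\gamma^b(y)$ and $\gamma^{b'}(y')=\gamma^{b'}(y)$. Now \eqref{signs} gives $\varphi(f)(y')<0$ when applied to $b$, and $\varphi(f)(y')>0$ when applied to $b'$. This is a contradiction.
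\end{proof}

\begin{rem}
We do not know whether Theorems \ref{main} and \ref{retracts} hold for $\kappa=\lambda^+$ without the assumption that $X$ is connected and locally connected. It is used only in Claim \ref{claim3}, to make the limit map $\sigma$ continuous. Our arguments also leave open the classification problem for spaces that are not infinite powers, and in particular for arbitrary metrizable compacta.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar1} A.V. Arhangel'skii, \textit{Problems in $C_p$-theory}, in: Open Problems in Topology, North-Holland, 1990, 601--615.

\bibitem{Ar2} A.V. Arhangel'skii, \textit{Some observations on $C_p$-theory and bibliography}, Topology Appl. 89 (1998), 203--221.

\bibitem{AC} A.V. Arhangel'skii and M.M. Choban, \textit{On continuous mappings of $C_p$-spaces and extenders}, Proc. Steklov Inst. Math. 212 (1996), 28--31.

\bibitem{C} R. Cauty, \textit{L'espace des fonctions continues d'un espace m\'etrique d\'enombrable}, Proc. Amer. Math. Soc. 113 (1991), 493--501.

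\bibitem{DGM} T. Dobrowolski, S.P. Gul'ko and J. Mogilski, \textit{Function spaces homeomorphic to the countable product of $\ell_2^f$}, Topology Appl. 34 (1990), 153--160.

\bibitem{E} R. Engelking, \textit{General Topology}, Heldermann, 1989.

\bibitem{GGK} L.V. Genze, S.P. Gul'ko and T.E. Khmyleva, \textit{Classification of spaces of continuous function on ordinals}, arXiv:1806.09015.

\bibitem{G1} S.P. Gul'ko, \textit{The space $C_p(X)$ for countable infinite compact $X$ is uniformly homeomorphic to $c_0$}, Bull. Polish Acad. Sci. Math. 36 (1988), 391--396.

\bibitem{G2} S.P. Gul'ko, \textit{On uniform homeomorphisms of spaces of continuous functions}, Proc. Steklov Inst. Math. 193 (1993), 87--93.

\bibitem{GK} S.P. Gul'ko and T.E. Khmyleva, \textit{Compactness is not preserved by the relation of $t$-equivalence}, Math. Notes 39 (1986), 484--488.

\bibitem{Kr1} M. Krupski, \textit{On the $t$-equivalence relation}, Topology Appl. 160 (2013), 368--373.

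\bibitem{Kr2} M. Krupski, \textit{On $\kappa$-pseudocompactess and uniform homeomorphisms of function spaces}, Results Math. 78 (2023).

\bibitem{Ku} K. Kunen, \textit{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{M} W. Marciszewski, \textit{On properties of metrizable spaces $X$ preserved by $t$-equivalence}, Mathematika 47 (2000), 273--279.

\bibitem{vM} J. van Mill, \textit{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, 2001.

\bibitem{O1} O. Okunev, \textit{Tightness of compact spaces is preserved by the $t$-equivalence relation}, Comment. Math. Univ. Carolin. 43 (2002), 335--342.

\bibitem{O2} O. Okunev, \textit{A relation between spaces implied by their $t$-equivalence}, Topology Appl. 158 (2011), 2158--2164.

\bibitem{Pa} D.S. Pavlovski\u{\i}, \textit{On spaces of continuous functions}, Soviet Math. Dokl. 22 (1980), 34--37.

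\bibitem{Pe} A. Pe\l czy\'nski, \textit{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. 58 (1968).

\bibitem{Sh} E.V. Shchepin, \textit{Functors and uncountable powers of compacta}, Russian Math. Surveys 36 (1981), no. 3, 1--71.

\bibitem{dim} \textit{Topological dimension of a space is determined by the pointwise topology of its function space}, preprint, arXiv:1411.1549.

\bibitem{U} V.V. Uspenski\u{\i}, \textit{A characterization of compactness in terms of the uniform structure in a space of functions}, Uspekhi Mat. Nauk 37 (1982), 183--184.

\bibitem{V} V.M. Valov, \textit{Linear topological classifications of certain function spaces}, Trans. Amer. Math. Soc. 327 (1991), 583--600.

\end{thebibliography}

\end{document}
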